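\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sA}{\mathsf A}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ff}{\mathfrak f}
\newcommand{\one}{\mathbf 1}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mag}{Mag}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The twist group of a handlebody]{The abelianization and the Malcev Lie algebra\\ of the twist group of a handlebody}
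\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The twist group of a handlebody consists of the mapping classes that act trivially on its fundamental group. Habiro and Massuyeau proved that, in genus at least $3$, every graded quotient of its lower central series has infinite rank, and they raised the problems of computing its abelianization and its Malcev Lie algebra. In this paper, we solve both problems in every genus. We give a quadratic presentation of the Malcev Lie algebra, hence of the rational associated graded of the lower central series, in terms of partitions of a free group. We prove that the abelianization is free abelian, and we construct a basis of it made of disk twists. We also extend the infiniteness theorem to genus $2$, where we show that the kernel of the first Johnson homomorphism is the commutator subgroup.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
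\tableofcontents

\section{Introduction}

The \emph{twist group} plays, inside the mapping class group of a handlebody, the role that the Torelli group plays for a surface. In this paper, we compute its abelianization and its Malcev Lie algebra.

\subsection{The lower central series of the twist group}

For the Torelli group of a surface of large genus, the abelianization was computed by Johnson \cite{Johnson}, and the Malcev Lie algebra by Hain \cite{Hain}. For the pure braid group, the Malcev Lie algebra was computed by Kohno \cite{Kohno}. Let us recall what is known for handlebodies.

Let $V$ be an oriented handlebody of genus $g\geq1$, let $D\subset\partial V$ be a disk, and set $\Sigma:=\partial V\setminus\operatorname{int}(D)$. The \emph{handlebody group} $\cH$ is the mapping class group of $V$ relative to $D$. It acts on the free group $F:=\pi_1(V,\star)$, where $\star\in\partial D$, and the twist group is
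$$
\cT:=\ker\big(\cH\longrightarrow\Aut(F)\big).
$$
Luft \cite{Luft} proved that $\cH\to\Aut(F)$ is onto and that $\cT$ is generated by the Dehn twists along meridians, or \emph{disk twists}; see \cite[Theorem 5.1]{HM} for the version relative to $D$. McCullough \cite{McCullough} showed that $\cT_\ab$ is not finitely generated if $g\geq2$.

Habiro and Massuyeau \cite{HM} introduced the \emph{Johnson filtration} $\cT=\cH_1\geq\cH_2\geq\cdots$, which satisfies $\Gamma_k\cT\subset\cH_k$. Their main application \cite[Theorem 10.5]{HM} is that, for $g\geq 3$, the graded Lie algebras
$$
\overline\cT_+:=\bigoplus_{k\geq1}\Gamma_k\cT/\Gamma_{k+1}\cT
\qquad\text{and}\qquad
\overline\cH_+:=\bigoplus_{k\geq1}\cH_k/\cH_{k+1}
$$
contain a free Lie algebra of infinite rank. This is a lower bound for $\overline\cT_+$. In \cite[\S 11.3]{HM} they ask whether $\cT_\ab$ is torsion-free, and they point out that $\cT_\ab\otimes\Q$, and a fortiori the Malcev Lie algebra of $\cT$, remain to be computed.

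\subsection{A presentation of the Malcev Lie algebra}

Our answer is expressed in terms of $F$ alone. A \emph{rose} is a subset $y=\{y_1^{\pm1},\dots,y_g^{\pm1}\}$ of $F$, where $(y_1,\dots,y_g)$ is a basis. For $a\in y$, let $F_a$ be the set of elements whose reduced word in $y$ begins with $a$. The sets $F_a$ and $\{1\}$ form a partition $\Pi_y$ of $F$ into $2g+1$ parts.

\begin{definition}\label{def:t}
A \emph{frame} is a partition of $F$, with at least two parts, that is a left translate of a coarsening of $\Pi_y$ for some rose $y$. We then say that $y$ \emph{supports} the frame. A \emph{split} is a part of a frame. Let $\ft$ be the graded Lie algebra over $\Z$ with a generator $t_X$ of degree $1$ for each split $X$, and with the relations
\begin{align}
t_X&=t_{F\setminus X}=t_{wX} &&\text{for $w\in F$},\label{R1}\\
[t_X,t_Y]&=0 &&\text{for two parts $X,Y$ of a frame},\label{R2}\\
\sum_{1\leq i<j\leq 3}t_{X_i\cup X_j}&=\sum_{i=0}^3t_{X_i} &&\text{for a frame $\{X_0,X_1,X_2,X_3\}$}.\label{R3}
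\end{align}
\end{definition}

Each meridian $c$ determines a split $X(c)$, up to translation and complementation, and \eqref{R3} is the abelianized lantern relation.

\begin{theorem}[see Theorems \ref{th:Malcev} and \ref{th:basis}]\label{main1}
Let $g\geq1$. The assignment $t_{X(c)}\mapsto[T_c]$ defines an $\Aut(F)$-equivariant surjection $\ft\to\overline\cT_+$ of graded Lie algebras. It is an isomorphism in degree $1$, and it induces an isomorphism
$$
\ft\otimes\Q\simeq\overline\cT_+\otimes\Q .
$$
Furthermore, the Malcev Lie algebra of $\cT$ is the degree-completion of $\ft\otimes\Q$.
\end{theorem}

The proof glues Drinfeld's formality of the genus zero mapping class groups \cite{Drinfeld} over the poset of disk systems. The principle that genus zero data extend to handlebodies is due to Giansiracusa \cite{Giansiracusa}; see also M\"uller and Woike \cite{MW}.

\subsection{The abelianization}

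The presentation of $\cT_\ab$ in Theorem \ref{main1} is infinite, and it does not show whether there is torsion. We settle this question as follows.

\begin{theorem}[see Theorem \ref{th:basis}]\label{main2}
For every $g\geq1$, the group $\cT_\ab$ is free abelian, and it has an explicit basis consisting of classes of disk twists.
\end{theorem}

To prove this, we order the roses by a norm, as Culler and Vogtmann \cite{CV} did for Outer space, and we add the roses one at a time. The key new point is a property of Whitehead's reduction: at any rose $y$, the minimal reductive sets are subtrees of a single tree with vertex set $\Pi_y$ (Theorem \ref{th:hypertree}). It follows that adding a rose only adds a free summand.

\subsection{Comparison with the Johnson filtration}

The hypothesis $g\geq3$ of \cite[Theorem 10.5]{HM} can be replaced by $g\geq2$, as was expected in \cite[Remark 10.6]{HM}. This range is optimal, since $\cT\simeq\Z^2$ for $g=1$.

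\begin{theorem}[see Theorems \ref{th:infinite} and \ref{th:genus2}]\label{main3}
For $g\geq2$, the group $\cT$ contains a free group $\cL$ of infinite rank such that $\cL\cap\cH_k=\cL\cap\Gamma_k\cT=\Gamma_k\cL$ for all $k\geq1$. For $g\leq2$, we have $\cH_2=[\cT,\cT]$.
\end{theorem}

We also show that, in every genus, the Magnus representation of $\cT$ is far from surjecting onto the hermitian matrices (Proposition \ref{prop:notonto}).

Two questions are not settled here. We do not know whether $\ft$ has torsion in degrees $k\geq2$, which is why Theorem \ref{main1} is rational in those degrees. We also do not know whether $\cH_k=\Gamma_k\cT$ in general, even for $k=2$ when $g\geq3$. See Section \ref{sec:prospects}.

\medskip
\noindent\textbf{Conventions.}
We write $X^c$ for the complement of a subset $X\subset F$, and $\one_X$ for its indicator function. The set $X$ \emph{separates} two elements if it contains exactly one of them. Two subsets $X,Z$ \emph{cross} if $X\cap Z$, $X\cap Z^c$, $X^c\cap Z$ and $X^c\cap Z^c$ are all non-empty. The Malcev Lie algebra of a group $G$ is the inverse limit of the Lie $\Q$-algebras of the rationalizations of the nilpotent groups $G/\Gamma_kG$. Homeomorphisms preserve orientations.

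\section{Splits and meridians}\label{sec:splits}

In this section, we construct the map $\ft\to\overline\cT_+$.

\subsection{The split of a meridian}

A \emph{meridian} is a simple closed curve of $\Sigma$ that bounds a disk in $V$ but not in $\Sigma$. It is allowed to be parallel to $\partial\Sigma$. A \emph{simple system} is an isotopy class of families of disjoint meridians, no two parallel and none parallel to $\partial\Sigma$, whose disks cut $V$ into balls. A \emph{cut system} is a simple system for which there is only one ball. Any family of disjoint meridians is, up to isotopy, disjoint from some cut system: complete it to a simple system, and discard the curves of a maximal tree of the dual graph.

The lifts of $D$ to the universal cover $\widetilde V$ are indexed by $F$. A lift of the disk bounded by a meridian $c$ separates $\widetilde V$, so it divides $F$ into two sets $X(c)$ and $X(c)^c$. The set $X(c)$ is well defined up to translation and complementation, and we have $X(h(c))=h_*X(c)$ for $h\in\cH$. The tree $\mathbb T_c$ dual to the lifts of the disk carries an action of $F$ with trivial edge stabilizers. It has a base vertex $o$, which contains the preferred lift of $D$, and $X(c)$ is the set of $p\in F$ such that $po$ lies on a given side of a given edge.

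For a cut system, the dual tree is the Cayley tree of a rose $y$. Every rose arises in this way, because $\cH\to\Aut(F)$ is onto. Cutting $\Sigma$ along the system gives a planar surface $P_y$, whose $2g+1$ boundary components correspond to the parts of $\Pi_y$. If a curve $c\subset P_y$ encloses a set $J$ of boundary components, then $X(c)$ is the union of the corresponding parts. Therefore the sets $X(c)$ are exactly the splits, and we set
$$
t_c:=t_{X(c)}\in\ft .
$$

The next lemma is known; compare \cite[Theorem E]{RSVW}.

\begin{lemma}\label{lem:conjugate}
If $X(c)=X(c')$, then $c'$ is isotopic to $f(c)$ for some $f\in\cT$.
\end{lemma}

\begin{proof}
The oriented edges of $\mathbb T_c$ correspond to the translates of $X(c)$ and $X(c)^c$. The tree is recovered from the inclusions between these sets, and $o$ is recovered from the list of those containing $1$. Hence $\mathbb T_c\simeq\mathbb T_{c'}$ as based $F$-trees.

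Cutting $V$ along the disks of $c$ and $c'$ gives two unions of handlebodies $W$ and $W'$. Each has three marked disks, namely $D$ and the two copies of the cutting disk. The isomorphism of trees identifies the fundamental groupoids of $W$ and $W'$ based at these disks, compatibly with their maps to $F$. This identification is induced by a homeomorphism $W\to W'$ matching the marked disks. Indeed, every automorphism of the fundamental group of a handlebody is induced by a homeomorphism, and a marked disk can be slid along a loop in any homotopy class. Regluing gives an $f\in\cH$ that maps $c$ to $c'$ and induces the identity of $F$.
\end{proof}

\subsection{The map to the associated graded}

\begin{proposition}\label{prop:surj}
There is an $\Aut(F)$-equivariant surjection of graded Lie algebras $\sigma:\ft\to\overline\cT_+$ such that $\sigma(t_c)=[T_c]\in\cT_\ab$ for every meridian $c$.
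\end{proposition}

\begin{proof}
By Lemma \ref{lem:conjugate}, the class $[T_c]$ depends only on $X(c)$, and \eqref{R1} holds. The parts of a coarsening of $\Pi_y$ are enclosed by disjoint curves of $P_y$. Their twists commute, which gives \eqref{R2}. If there are four parts, these curves bound a four-holed sphere, and its lantern relation gives \eqref{R3}. Equivariance follows from $hT_ch^{-1}=T_{h(c)}$, and surjectivity follows from Luft's theorem.
\end{proof}

\section{The Malcev Lie algebra of the twist group}\label{sec:Malcev}

In this section, we construct a homomorphism from $\cT$ to the group $G$ obtained by exponentiating the degree-completion of $\ft\otimes\Q$. We rely on two known results.

\subsection{Formality in genus zero}

A \emph{piece} is a compact connected oriented surface $P$ of genus zero, with at least three boundary components and a marked point on each of them. Let $I$ be the set of its boundary components. Let $\ff(P)$ be the graded Lie $\Q$-algebra with generators $t_J$, for $\varnothing\neq J\subsetneq I$, subject to $t_J=t_{I\setminus J}$, to $[t_J,t_K]=0$ for disjoint $J$ and $K$, and to \eqref{R3} for the partitions of $I$ into four parts. This is the cyclic Lie algebra of framed chord diagrams: in terms of the usual generators, $t_J=\frac12\sum_{i,j\in J}t_{ij}$. Let $G(P)$ be the exponential of its degree-completion.

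If $P$ is obtained by gluing $P_1$ and $P_2$ along one boundary circle, with the marked points matched, there are maps $\ff(P_i)\to\ff(P)$ with commuting images. They send $t_J$ to $t_J$ whenever $J$ does not contain the glued circle.

\begin{theorem}[Drinfeld; Campos--Idrissi--Willwacher]\label{th:genus0}
One can assign to every piece $P$ a right $G(P)$-torsor $Z(P)$ with the following properties.
\begin{enumerate}
\item An isotopy class of homeomorphisms $P\to P'$ preserving the marked points induces, functorially, a bijection $Z(P)\to Z(P')$ that is equivariant over $G(P)\to G(P')$.
\item If $P$ is glued from $P_1$ and $P_2$, there is a map $Z(P_1)\times Z(P_2)\to Z(P)$ that is equivariant over $G(P_1)\times G(P_2)\to G(P)$. These maps are symmetric, associative and natural with respect to {\rm(1)}.
\item The Dehn twist along a boundary component $i$ acts by $z\mapsto z\exp(t_{\{i\}})$.
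\end{enumerate}
\end{theorem}

This is a restatement of the following fact: a rational associator \cite{Drinfeld} defines a morphism $\Phi$ of \emph{cyclic} operads from parenthesized ribbon braids to framed chord diagrams. See \cite[\S 3]{CIW} and \cite[Lemma 2.4]{Singh}; see also \cite{RS} for the comparison with surfaces, and \cite{GS} for earlier work over $\mathbb R$. To translate, note that an object $\tau$ of the first operad determines a model piece $P_\tau$. Operadic composition glues the models, and the morphisms are the isotopy classes of homeomorphisms between models that preserve the labels. Then $Z(P)$ is the set of pairs $(m:P_\tau\to P,\ \gamma\in G(P))$, modulo $(m\circ\phi,\gamma)\sim(m,\Phi(\phi)\gamma)$.

\begin{remark}
Over $\mathbb C$, one may take for $Z(P)$ the flat sections of the Knizhnik--Zamolodchikov connection
$$
\frac1{4\pi\sqrt{-1}}\sum_{i<j}\big(t_{\{i,j\}}-t_{\{i\}}-t_{\{j\}}\big)\,d\log\frac{(z_i-z_j)^2}{v_iv_j}
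$$
on the Teichm\"uller space of spheres with points $z_i$ and non-zero tangent vectors $v_i$. The gluing maps are then regularized limits along plumbing families.
\end{remark}

\subsection{Gluing over simple systems}

Let $\cS$ be the poset of simple systems, ordered by inclusion.

\begin{theorem}[Giansiracusa]\label{th:contractible}
The poset $\cS$ is contractible.
\end{theorem}

See \cite{Giansiracusa}. Alternatively, $\cS$ is a retract of the poset $\mathsf{RGB}(V)$ of colored simple systems, whose contractibility is shown in \cite[\S 3]{PW}: the retraction forgets the colors, and the section colors every disk blue.

\begin{proposition}\label{prop:rho}
There is a homomorphism $\rho:\cT\to G$ such that $\rho(T_c)$ is conjugate to $\exp(t_c)$ for every meridian $c$.
\end{proposition}

\begin{proof}
Let $\Delta\in\cS$, and mark a point on each of its curves. Together with $\star$, this turns the components of $\Sigma$ cut along $\Delta$ into pieces. Since $\Delta$ contains a cut system, all these pieces lie in one surface $P_y$, and the boundary of each piece $P$ defines a coarsening of $\Pi_y$. So there is a Lie algebra map
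$$
\ff(P)\longrightarrow\ft\otimes\Q,\qquad t_J\longmapsto t_c,
$$
where $c\subset P$ is any curve enclosing $J$. By \eqref{R2}, the images for distinct pieces commute. We obtain a homomorphism $\prod_PG(P)\to G$ and a right $G$-torsor
$$
Z(\Delta):=\Big(\prod_PZ(P)\Big)\times_{\prod_PG(P)}G .
$$

This torsor is canonically independent of the choices. Indeed, the space of marked representatives of $\Delta$ is connected, and its fundamental group is generated by the loops that move a marked point once around its curve $c$. Such a loop acts by a Dehn twist on one side of $c$ and by the inverse twist on the other side. By Theorem \ref{th:genus0}(3), the two contributions $\exp(t_c)$ and $\exp(-t_c)$ cancel.

If $\Delta\subset\Delta'$, then each piece of $\Delta$ is glued from pieces of $\Delta'$ in the pattern of a tree. The maps to $\ft\otimes\Q$ are compatible with these gluings. Hence Theorem \ref{th:genus0}(2) gives an isomorphism of $G$-torsors $Z(\Delta')\to Z(\Delta)$, and these isomorphisms are compatible with composition. Thus $\Delta\mapsto Z(\Delta)$ is a local system of $G$-torsors on $\cS$. By Theorem \ref{th:contractible}, its set $Z$ of global sections is a $G$-torsor, and it maps isomorphically to each $Z(\Delta)$.

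Let $f\in\cT$. It maps the pieces of $\Delta$ to those of $f(\Delta)$, and $t_{f(c)}=t_c$ for every meridian $c$, since $f$ acts trivially on $F$. So Theorem \ref{th:genus0}(1) gives an isomorphism of $G$-torsors $Z(\Delta)\to Z(f(\Delta))$. It is functorial in $f$ and natural in $\Delta$. Therefore $\cT$ acts on $Z$, commuting with $G$. Fix $z\in Z$, and define $\rho$ by $f\cdot z=z\,\rho(f)$.

Finally, let $c$ be a meridian. Choose $\Delta$ so that $c$ is parallel to a boundary component of one of its pieces. By Theorem \ref{th:genus0}(3), we have $T_c\cdot z'=z'\exp(t_c)$ for every $z'$ in the image of $\prod_PZ(P)$ in $Z(\Delta)\simeq Z$. Hence $\rho(T_c)$ is conjugate to $\exp(t_c)$.
\end{proof}

\begin{theorem}\label{th:Malcev}
The map $\sigma\otimes\Q:\ft\otimes\Q\to\overline\cT_+\otimes\Q$ is an isomorphism, and $\rho$ identifies the Malcev Lie algebra of $\cT$ with the degree-completion of $\ft\otimes\Q$.
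\end{theorem}

\begin{proof}
Let $G_k\leq G$ be the exponential of the part of degree at least $k$. Since $\rho(\Gamma_k\cT)\subset G_k$, we get a map of graded Lie algebras $\overline\rho:\overline\cT_+\otimes\Q\to\ft\otimes\Q$. By Proposition \ref{prop:rho}, the composition $\overline\rho\circ(\sigma\otimes\Q)$ fixes every generator $t_c$, so it is the identity. As $\sigma$ is onto, both maps are isomorphisms.

Consequently, the map $\cT/\Gamma_k\cT\to G/G_k$ induces isomorphisms on the rationalized graded quotients. Its target is nilpotent and uniquely divisible, so it is the rationalization of $\cT/\Gamma_k\cT$.
\end{proof}

\section{Peak reduction for frames}\label{sec:peak}

In this section, we order the roses and determine when a frame is supported by a smaller rose. The norm and the reductive sets are those of Culler and Vogtmann \cite{CV}, in a based version with real weights.

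\subsection{The norm of a rose}

The Cayley tree of a rose $y$ has vertex set $F$ and edges $\{p,pa\}$, for $a\in y$. The two sides of an edge are called \emph{half-spaces of $y$}. They are the translates of the sets $F_a$, and we have $F_a^c=aF_{a^{-1}}$. Let $|w|_y$ be the word length of $w\in F$.

Choose positive numbers $\epsilon(w)=\epsilon(w^{-1})$, for $w\in F\setminus\{1\}$, such that $\sum_w\epsilon(w)|w|_y$ is finite for one rose $y$, and hence for all. For $X\subset F$, set
$$
N(X):=\sum_{p\in X,\ q\notin X}\epsilon(p^{-1}q).
$$
This is invariant under translation and complementation, so that $N(F_a)=N(F_{a^{-1}})$. The \emph{norm} of a rose is
$$
\|y\|:=\sum_{i=1}^gN(F_{y_i})=\frac12\sum_{w\neq1}\epsilon(w)\,|w|_y .
$$

Only finitely many roses have norm below a given bound, because such a bound controls the $y$-lengths of the elements of a fixed basis. Distinct roses have distinct length functions, and there are countably many roses. So, for a generic $\epsilon$, distinct roses have distinct norms. We fix such an $\epsilon$, and we enumerate the roses by increasing norm.

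\begin{definition}
A union $\alpha$ of parts of $\Pi_y$ is \emph{reductive} if there is an $a\in y$, called a \emph{witness}, such that
$$
F_a\subset\alpha,\qquad F_{a^{-1}}\cap\alpha=\varnothing,\qquad N(\alpha)<N(F_a).
$$
A coarsening of $\Pi_y$ is \emph{reducible} if one of its parts contains a reductive set.
\end{definition}

If $\alpha$ is reductive with witness $a$, then $\alpha^c$ is reductive with witness $a^{-1}$.

\subsection{Reducible frames}

\begin{proposition}\label{prop:peak}
Let $\Pi$ be a coarsening of $\Pi_y$ with at least two parts. Then $\Pi$ is supported by a rose of norm less than $\|y\|$ if and only if it is reducible.
\end{proposition}

The proof uses a combinatorial form of the exchange of least area disks, in the spirit of Dunwoody's uncrossing of cuts \cite{Dunwoody}.

\begin{proof}
Assume that a part of $\Pi$ contains a reductive set $\alpha$, with witness $a$. We perform the corresponding Whitehead move. In the Cayley tree of $y$, blow up each vertex $p$ to an edge that separates the parts of $p\Pi_y$ lying in $p\alpha$ from the others. Then collapse all the edges labelled $a^{\pm1}$. Since $\alpha$ separates $a$ from $a^{-1}$, the group $F$ acts simply transitively on the vertices of the resulting tree. So it is the Cayley tree of a rose $y'$, and
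$$
\|y'\|=\|y\|-N(F_a)+N(\alpha)<\|y\| .
$$
One end of the new edge at the vertex $1$ defines the partition obtained from $\Pi_y$ by merging $\alpha$ into a single part. This partition refines $\Pi$, and the collapse only refines it further. Hence $y'$ supports $\Pi$.

Conversely, let $z$ be the rose of least norm that supports $\Pi$, and assume $z\neq y$. Every translate of $\Pi$ coarsens the partition at a vertex of each of the two Cayley trees. Therefore:
\begin{itemize}
\item[$(*)$] if $Z$ is a half-space of $y$ or $z$, and $\Pi'$ is a translate of $\Pi$, then $Z$ or $Z^c$ is contained in a part of $\Pi'$.
\end{itemize}

\smallskip
\emph{Case 1: some half-space of $y$ crosses some half-space of $z$.} For two such sets $Z$ and $X$, taken in either order, put
$$
m(Z;X):=\frac12\sum_{p\in Z,\ q\notin Z}\epsilon(p^{-1}q)\,\big(\one_X(p)+\one_X(q)\big).
$$
This is strictly increasing in $X$, and we have $m(Z;X)=m(Z^c;X)$ and $m(Z;X)+m(Z;X^c)=N(Z)$. Comparing the coefficients of each pair $\{p,q\}$ gives
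\begin{equation}\label{eq:corner}
N(X\cap Z)<m(Z;X)+m(X;Z).
\end{equation}
Indeed, the difference is the total weight of the pairs joining $X\setminus Z$ to $Z\setminus X$.

A half-space of one rose has finitely many boundary edges in the Cayley tree of the other, so it crosses finitely many half-spaces of the other. Thus there are finitely many crossing pairs up to translation, and we choose one that minimizes $m(Z;X)$.

Suppose first that $X$ is a half-space of $y$. After translating the pair, $X=F_a^c$ for some $a\in y$. For $b\in y\setminus\{a\}$, the half-space $F_b$ is strictly contained in $X$, so by minimality it does not cross $Z$. Since both $Z$ and $Z^c$ meet $F_a$, this means that $F_b\subset Z$ or $F_b\subset Z^c$. Hence $\alpha:=X\cap Z$ is a union of parts of $\Pi_y$. Replacing $Z$ by $Z^c$ if needed, we can assume $F_{a^{-1}}\subset\alpha$. By \eqref{eq:corner} and minimality,
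$$
N(\alpha)<m(Z;X)+m(X;Z)\leq m(X;Z^c)+m(X;Z)=N(X)=N(F_{a^{-1}}).
$$
So $\alpha$ and $\alpha^c=F_a\cup Z^c$ are reductive. Now apply $(*)$ to $\Pi$. If $Z$ lies in a part, then so does $\alpha$. If $Z^c$ lies in a part, then this part meets $F_a$, so it contains $F_a$ and therefore $\alpha^c$. In both cases $\Pi$ is reducible.

If instead $X$ is a half-space of $z$, we apply the same argument to $z$ and to a translate of $\Pi$ that coarsens $\Pi_z$. It shows that this translate is reducible. By the first paragraph, this contradicts the minimality of $z$.

\smallskip
\emph{Case 2: there is no crossing.} Let $Z$ be a half-space of $z$. Its boundary edges in the Cayley tree of $y$ have a common vertex. Otherwise two of them would be disjoint, and $Z$ would cross the half-spaces of an edge lying between them. Hence some translate of $Z$ is a union of parts of $\Pi_y$.

Each split $X$ defines a homomorphism
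$$
h_X:F\longrightarrow\Z,\qquad h_X(w):=\sum_{p\in F}\big(\one_X(pw)-\one_X(p)\big),
$$
which does not change if $X$ is translated. If $X$ is a union of parts of $\Pi_y$, then $h_X(y_i)=\one_X(y_i)-\one_X(y_i^{-1})$. In particular, the half-spaces $Z_j:=F_{z_j}$ of $z$ give the basis of $\operatorname{Hom}(F,\Z)$ dual to $(z_j)_j$. So the matrix $(h_{Z_j}(y_i))_{i,j}$ is invertible, and there is a permutation $s$ with $h_{Z_{s(i)}}(y_i)\neq0$ for all $i$.

Since $\|z\|<\|y\|$, we have $N(Z_{s(i)})<N(F_{y_i})$ for some $i$. Let $\alpha$ be a translate of $Z_{s(i)}$ that is a union of parts of $\Pi_y$. It separates $y_i$ from $y_i^{-1}$, so $\alpha$ and $\alpha^c$ are reductive. By $(*)$, one of them lies in a part of $\Pi$.
\end{proof}

Every rose supports the frame $\{\{1\},F\setminus\{1\}\}$. Hence every rose other than the first has a reductive set, while the first has none.

\subsection{Minimal reductive sets}

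Fix a rose $y$. We regard reductive sets as subsets of the finite set $\Pi_y$, and ``minimal'' refers to inclusion.

\begin{theorem}\label{th:hypertree}
There is a tree $\Theta_y$ with vertex set $\Pi_y$ in which every minimal reductive set spans a subtree.
\end{theorem}

To prove this, we choose a witness for each minimal reductive set, and we need the following lemma.

\begin{lemma}\label{lem:isolate}
Let $\alpha_1,\dots,\alpha_k$ be distinct minimal reductive sets, with $k\geq2$, each of which meets another one. Let $a_1,\dots,a_k$ be their witnesses. Then there are $i\neq j$ such that at most one of the sets $\alpha_1,\dots,\alpha_k$ separates $a_i$ from $a_j$.
\end{lemma}

\begin{proof}
Suppose not. Let $\gamma_i$ be the set of elements of $F$ that belong to exactly the same sets $\alpha_l$ as $a_i$. The $\gamma_i$ are disjoint unions of parts of $\Pi_y$, and $F_{a_i}\subset\gamma_i\subset\alpha_i$.

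Let $p,q\in F$. If two of the $\gamma_i$ separate $p$ from $q$, then at least two of the $\alpha_l$ do so, by our assumption. If one of the $\gamma_i$ does, then at least one of the $\alpha_l$ does. Therefore
$$
\sum_iN(\gamma_i)\leq\sum_iN(\alpha_i)<\sum_iN(F_{a_i}).
$$
So some $\gamma_i$ is reductive, and it equals $\alpha_i$ by minimality. But then $\alpha_i$ is contained in every $\alpha_l$ that it meets, which is impossible for distinct minimal sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hypertree}]
We use the theorem of Duchet, Flament and Slater; see \cite[Chapter 5]{Berge} or \cite{BDCV}. It states that a family of non-empty subsets of a finite set consists of subtrees of some tree on that set if and only if the following two conditions hold:
\begin{itemize}
\item[(a)] every subfamily of pairwise intersecting sets has a common element;
\item[(b)] the intersection graph of the family has no induced cycle of length $\geq4$.
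\end{itemize}

Suppose that a pairwise intersecting family of minimal reductive sets has no common element. Draw an arrow $\alpha\to\beta$ when $\beta$ does not contain the witness of $\alpha$. There are no loops, and every member is the source of an arrow. Take a shortest oriented cycle $\alpha_1\to\cdots\to\alpha_k\to\alpha_1$, with indices modulo $k$. Then $a_i$ lies in $\alpha_l$ if and only if $l\neq i+1$. So, for $i\neq j$, both $\alpha_{i+1}$ and $\alpha_{j+1}$ separate $a_i$ from $a_j$. This contradicts Lemma \ref{lem:isolate} and proves (a).

Suppose that $\alpha_1,\dots,\alpha_k$ is an induced cycle, with $k\geq4$. By Lemma \ref{lem:isolate} applied to two sets, each intersection $\alpha_i\cap\alpha_{i+1}$ contains $a_i$ or $a_{i+1}$. These $k$ intersections are pairwise disjoint, so each contains exactly one of the $k$ witnesses. Thus each witness lies in exactly two of the sets, and distinct witnesses give distinct pairs of sets. Any two witnesses are then separated by at least two of the sets. This contradicts Lemma \ref{lem:isolate} and proves (b).
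\end{proof}

\section{The abelianization of the twist group}\label{sec:ab}

In this section, we construct a basis of $\ft_1$, the abelian group presented by \eqref{R1} and \eqref{R3}.

\subsection{The contribution of one rose}

For a finite set $E$, let $Q(E)$ be the abelian group generated by symbols $[J]$, for $\varnothing\neq J\subsetneq E$, subject to $[J]=[E\setminus J]$ and to \eqref{R3} for the partitions of $E$ into four parts. Let $L(E)$ be the lattice of functions $E\to\Z$ modulo constants. Let $\Sym^2L(E)$ be the group of symmetric tensors in $L(E)\otimes L(E)$.

\begin{lemma}\label{lem:Q}
The map $[J]\mapsto\one_J\otimes\one_J$ is an isomorphism $Q(E)\to\Sym^2L(E)$. For any $e_0\in E$, the symbols $[J]$ with $e_0\notin J$ and $|J|\leq2$ form a basis.
\end{lemma}

\begin{proof}
The map respects the relations. The group $Q(E)$ is generated by the $[J]$ with $e_0\notin J$. If $|J|\geq3$, then \eqref{R3} with $X_0=E\setminus J$ expresses $[J]$ in terms of proper subsets of $J$. So the listed symbols generate, and their images form a basis of $\Sym^2L(E)$.
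\end{proof}

Let $y$ be a rose other than the first, and set $Q:=Q(\Pi_y)$. A union $X$ of parts of $\Pi_y$ is called \emph{reducible} if the coarsening $\{X,X^c\}$ is reducible. Let $Q^\red$ be the abelian group generated by the symbols $[X]$ for reducible $X$, subject to $[X]=[X^c]$ and to \eqref{R3} for the reducible coarsenings with four parts. This makes sense, since all seven sets in such a relation are reducible.

Fix a tree $\Theta_y$ as in Theorem \ref{th:hypertree}. A pair $\{e,e'\}$ of distinct edges of $\Theta_y$ is \emph{critical} if every minimal reductive set contains both ends of $e$ or both ends of $e'$. Deleting $e$ and $e'$ from $\Theta_y$ leaves three components. Let $X(y;e,e')\subset F$ be the union of the parts in the middle component, which is the one adjacent to both edges.

\begin{proposition}\label{prop:local}
The canonical map $Q^\red\to Q$ is injective. Its cokernel is free on the classes $[X(y;e,e')]$, where $\{e,e'\}$ runs over the critical pairs.
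\end{proposition}

\begin{proof}
For each edge $e$ of $\Theta_y$, let $u_e\in L:=L(\Pi_y)$ be the indicator function of one side of $e$; it is well defined up to sign. The $u_e$ form a basis of $L$. Hence the tensors
\begin{equation}\label{eq:monomials}
u_e\otimes u_e\qquad\text{and}\qquad u_e\otimes u_{e'}+u_{e'}\otimes u_e\quad(e\neq e')
\end{equation}
form a basis of $Q\simeq\Sym^2L$.

For a minimal reductive set $\alpha$, let $L_\alpha\subset L$ consist of the functions that are constant on $\alpha$. Since $\alpha$ spans a subtree, $L_\alpha$ is spanned by the $u_e$ such that $e$ is not an edge of this subtree. So $\Sym^2L_\alpha$ is spanned by a subset $B_\alpha$ of the basis \eqref{eq:monomials}, and $\Sym^2(L_\alpha\cap L_\beta)$ is spanned by $B_\alpha\cap B_\beta$.

A coarsening is reducible exactly when it coarsens $\Pi_y/\alpha$ for some minimal $\alpha$. Thus $Q^\red$ is the quotient of
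$$
\bigoplus_\alpha Q(\Pi_y/\alpha)\simeq\bigoplus_\alpha\Sym^2L_\alpha
$$
that identifies the two copies of $[X]$ whenever $\one_X$ is constant on both $\alpha$ and $\beta$. The lattice $L_\alpha\cap L_\beta$ is $L(E)$ for a quotient $E$ of $\Pi_y$. So, by Lemma \ref{lem:Q}, these $[X]$ span $\Sym^2(L_\alpha\cap L_\beta)$. It follows that $Q^\red$ is free on $\bigcup_\alpha B_\alpha$. Hence it injects into $Q$, and the cokernel is free on the remaining tensors of \eqref{eq:monomials}.

A reductive set and its complement contain two disjoint minimal reductive sets. Therefore each $u_e\otimes u_e$ belongs to some $B_\alpha$, and the remaining tensors are those of the critical pairs. Finally, $\one_{X(y;e,e')}=\pm u_e\pm u_{e'}$ in $L$. So $[X(y;e,e')]$ equals $\pm(u_e\otimes u_{e'}+u_{e'}\otimes u_e)$ in the cokernel.
\end{proof}

\subsection{A basis}

\begin{theorem}\label{th:basis}
The map $\sigma:\ft_1\to\cT_\ab$ is an isomorphism. This group is free abelian on the classes of the disk twists associated with the following splits:
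\begin{enumerate}
\item for the first rose $y$, the $2g^2$ sets $F_{y_i}$ and $F_a\cup F_b$, where $1\leq i\leq g$ and $\{a,b\}$ is a pair of distinct elements of $y$;
\item for every other rose $y$, the sets $X(y;e,e')$, where $\{e,e'\}$ is a critical pair of edges of $\Theta_y$.
\end{enumerate}
\end{theorem}

\begin{proof}
We call \emph{class} a split considered up to translation and complementation. First we determine when two unions of parts of $\Pi_y$ have the same class. Suppose that a split $X$ is a union of parts of both $\Pi_y$ and $p\Pi_y$, with $p\neq1$. The part of $\Pi_y$ containing $p$ and the part of $p\Pi_y$ containing $1$ cover $F$, and $\one_X$ is constant on each of them. So they are disjoint, which forces $p\in y$ and $X\in\{F_p,F_p^c\}$. Thus, apart from complementation, the only coincidences are those between $F_a$ and $F_{a^{-1}}$.

Let $M_{\leq y}$ be the abelian group generated by the classes of the parts of the frames that are supported by a rose of norm at most $\|y\|$, subject to \eqref{R3} for those frames. Define $M_{<y}$ in the same way, with a strict inequality. Then $\ft_1$ is the direct limit of the $M_{\leq y}$.

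For the first rose, $M_{\leq y}$ is the quotient of $Q(\Pi_y)$ by the relations $[F_a]=[F_{a^{-1}}]$. By Lemma \ref{lem:Q} with $e_0=\{1\}$, it is free on the splits in (1).

Let $y$ be another rose. The sets $F_a$ are reducible, since a reductive set or its complement lies in $F_a^c$. By Proposition \ref{prop:peak} and the first paragraph, the generators of $M_{\leq y}$ that are not generators of $M_{<y}$ correspond bijectively to the non-reducible coarsenings $\{X,X^c\}$ of $\Pi_y$. Likewise, the new relations are those of the non-reducible coarsenings with four parts. In other words, $M_{\leq y}$ is the pushout of
$$
M_{<y}\longleftarrow Q^\red\longrightarrow Q .
$$
By Proposition \ref{prop:local}, it is the direct sum of $M_{<y}$ and the free abelian group on the splits $X(y;e,e')$. By induction, $\ft_1$ is free on the listed splits.

The map $\sigma:\ft_1\to\cT_\ab$ is onto, and its kernel is torsion by Theorem \ref{th:Malcev}. Since $\ft_1$ is free, the kernel is trivial.
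\end{proof}

\section{Comparison with the Johnson filtration}\label{sec:Johnson}

In this section, we return to the filtration of \cite{HM}. Let $\pi:=\pi_1(\Sigma,\star)$ and $\sA:=\ker(\pi\to F)$. Recall that $\cH_k$ is the kernel of the action of $\cH$ on $\sA/\Gamma_{k+1}\sA$. Recall also that a mapping class of $\Sigma$ belongs to $\cH$ if and only if it preserves $\sA$; this is Griffiths' theorem \cite[Theorem 5.2]{HM}.

\subsection{Infiniteness in genus at least two}

Let $g\geq2$, let $\bar\pi:=\pi_1(\partial V,\star)$, and let $\bar\sA$ be the kernel of $\bar\pi\to F$. This is the fundamental group of a planar surface with infinitely many ends, so it is free of countably infinite rank.

The kernel of the map from the mapping class group of $\Sigma$ to that of $\partial V$ is the \emph{disk-pushing group}. It is a central extension of $\bar\pi$ by $\langle T_{\partial\Sigma}\rangle$, and an element lying over $\gamma\in\bar\pi$ acts on $\bar\pi$ by conjugation by $\gamma$; see \cite[\S 4.2]{FM}. It preserves $\sA$, so it lies in $\cH$. As $F$ has trivial center, its intersection $\cP$ with $\cT$ is the preimage of $\bar\sA$. Since $\bar\sA$ is free, we can write
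$$
\cP=\langle T_{\partial\Sigma}\rangle\times\cL\qquad\text{with }\cL\simeq\bar\sA .
$$

\begin{theorem}\label{th:infinite}
For $g\geq2$ and $k\geq1$, we have $\cL\cap\cH_k=\cL\cap\Gamma_k\cT=\Gamma_k\cL$. Hence the free Lie algebra on $\cL_\ab$ embeds into both $\overline\cT_+$ and $\overline\cH_+$.
\end{theorem}

\begin{proof}
We have $\Gamma_k\cL\subset\cL\cap\Gamma_k\cT\subset\cL\cap\cH_k$. Let $\lambda\in\cL\cap\cH_k$ lie over $\gamma\in\bar\sA$. Then $\lambda$ acts trivially on the quotient $\bar\sA/\Gamma_{k+1}\bar\sA$ of $\sA/\Gamma_{k+1}\sA$, so $\gamma$ is central there. The center of this free nilpotent group is $\Gamma_k\bar\sA/\Gamma_{k+1}\bar\sA$. Therefore $\lambda\in\Gamma_k\cL$.
\end{proof}

\subsection{The first Johnson homomorphism}

Let $(x_1,\dots,x_g)$ be the standard basis of $F$. The first Johnson homomorphism is equivalent to the Magnus representation $\Mag$. This is a homomorphism from $\cT$ to the additive group of hermitian $g\times g$ matrices over $\Z[F]$, and its kernel is $\cH_2$ \cite[\S\S 6--7]{HM}. For a meridian $c$ with split $X$, and for $w\in F$, set
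$$
u_w:=\sum_{p\in F}\big(\one_X(p)-\one_X(pw)\big)\,p\ \in\Z[F].
$$
The $u_{x_i}$ record the intersections of a lift of the disk of $c$ with the lifts of the generators. Up to a common sign, they are the coordinates of a based representative of $c$ in the free $\Z[F]$-module $\sA_\ab$. So \cite[Proposition 10.1 and Remark 10.2]{HM} give
\begin{equation}\label{eq:Mag}
\Mag(T_c)=\big(\overline{u_{x_i}}\,u_{x_j}\big)_{i,j}.
\end{equation}

\begin{proposition}\label{prop:notonto}
Let $f\in\cT$ and $|n|\geq2$. Then the coefficient of $x_i^n$ in $\Mag(f)_{ii}$ vanishes. Hence, for every $g\geq1$, the cokernel of $\Mag$ in the hermitian matrices has infinite rank.
\end{proposition}

\begin{proof}
We can assume $f=T_c$. For $p\in F$, the points $px_i^mo$, with $m\in\Z$, form an orbit of the isometry $px_ip^{-1}$ of $\mathbb T_c$. If the edge defining $X$ lies on the axis of this isometry, then $m\mapsto\one_X(px_i^m)$ changes value exactly once. Otherwise, since edge stabilizers are trivial, at most one point of the orbit lies beyond that edge. In all cases, $p$ and $px_i^n$ cannot both occur in $u_{x_i}$ when $|n|\geq2$. We conclude by \eqref{eq:Mag}.
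\end{proof}

\begin{theorem}\label{th:genus2}
If $g\leq2$, then $\cH_2=[\cT,\cT]$. In other words, $\Mag$ embeds $\cT_\ab$ into the hermitian matrices.
\end{theorem}

\begin{proof}
For $g=1$, the group $\cT$ is generated by two commuting twists, whose images $1$ and $2-x_1-x_1^{-1}$ are independent. Assume that $g=2$.

We first construct homomorphisms that vanish on $\cH_2$. We have $u_w=\sum_iu_{x_i}\overline{\partial w/\partial x_i}$, in terms of Fox derivatives. By \eqref{eq:Mag}, the coefficient of $1$ in $\overline{u_w}\,u_w$ is thus a linear function of $\Mag(T_c)$. This coefficient is the distance $d(o,wo)$ in $\mathbb T_c$, and the translation length of $w$ in $\mathbb T_c$ is $d(o,w^2o)-d(o,wo)$. Hence there is a homomorphism $\ell_w:\cT\to\Z$ that vanishes on $\cH_2$ and maps each $T_c$ to this translation length.

The number $\ell_w(T_c)$ depends only on the isotopy class of $c$ in $\partial V$, and it vanishes for $c=\partial\Sigma$. The group $\cP$ is generated by $T_{\partial\Sigma}$ and the $\cH$-conjugates of pushes along simple meridians. These conjugates have the form $T_cT_{c'}^{-1}$, with $c$ and $c'$ isotopic in $\partial V$. So $\ell_w$ factors through $(\cT/\cP)_\ab$.

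Next, we find generators of $(\cT/\cP)_\ab$. Capping $\partial\Sigma$ turns each $P_y$ into a four-holed sphere. In a lantern of this sphere, exactly one of the seven curves separates $\partial V$. Hence $(\cT/\cP)_\ab$ is generated by the twists along non-separating meridians. Such a meridian has split $F_{y_1}$ for some basis $(y_1,y_2)$. Let $h:=h_{F_{y_1}}$, which is the exponent sum in $y_1$.

We claim that the class of the twist in $(\cT/\cP)_\ab$ depends only on $\pm h$. We use the classical description of the bases of a free group of rank $2$; see \cite{CMZ}. The element $y_2$ is determined by $\pm h$ up to conjugation and inversion. Given $y_2$, the element $y_1$ is determined up to $y_1\mapsto y_2^my_1^{\pm1}y_2^n$, and this only translates or complements the split. Conjugations of $F$ are induced by disk pushes, which act trivially on $\cT/\cP$. This proves the claim.

Moreover, in a cyclically reduced primitive word of rank $2$, each generator occurs with a single sign. So $\ell_w$ takes the value $|h(w)|$ on the above twist when $w$ is primitive.

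Now let $f\in\cH_2$, and write its class in $(\cT/\cP)_\ab$ as a combination of these generators, with coefficients $n_{\pm h}$. Then $\sum n_{\pm h}|h|$ vanishes on all primitive vectors of $F_\ab\simeq\Z^2$, hence on $\mathbb R^2$. The functions $|h|$ are non-differentiable along distinct lines, so all the $n_{\pm h}$ vanish.

Therefore $f\equiv T_{\partial\Sigma}^n\lambda$ modulo $[\cT,\cT]$, for some $n\in\Z$ and $\lambda\in\cL$. This element belongs to $\cH_2$, so it acts trivially on $\bar\sA/\Gamma_3\bar\sA$. As in the proof of Theorem \ref{th:infinite}, we get $\lambda\in\Gamma_2\cL$. Then $T_{\partial\Sigma}^n\in\cH_2$, and $n=0$ because $\Mag(T_{\partial\Sigma})\neq0$.
\end{proof}

\section{Connections and prospects}\label{sec:prospects}

We conclude with the two questions that this paper leaves open.

\subsection{The Johnson filtration and the lower central series}

Composing $\sigma$ with the Johnson homomorphisms gives a map from $\ft\otimes\Q$ to the Lie algebra of trees with beads of \cite[\S 9]{HM}. It sends $t_c$ to $-\frac12$ times the one-edge tree whose two leaves are colored by the class of $c$ in $\sA_\ab$. By Theorem \ref{th:Malcev}, the Johnson filtration coincides with the rational lower central series of $\cT$ if and only if this map is injective.

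In degree $1$, Theorem \ref{th:basis} shows that the following question is equivalent to the integral equality $\cH_2=[\cT,\cT]$. Are the matrices \eqref{eq:Mag} of the basis of that theorem linearly independent? Theorem \ref{th:genus2} gives a positive answer for $g\leq2$, and we have no proof for $g\geq3$.

\subsection{Torsion in higher degrees}

By Theorem \ref{th:Malcev}, the kernel of $\sigma:\ft\to\overline\cT_+$ is contained in the torsion of $\ft$. So Theorem \ref{main1} would hold over $\Z$ in all degrees if $\ft$ were torsion-free. Theorem \ref{th:basis} proves this in degree $1$. It would be interesting to extend the method of Sections \ref{sec:peak} and \ref{sec:ab} to the higher homology of $\cT$, and to decide whether $\ft$ is Koszul over every field.

\end{document}
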